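\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\afr}{\mathfrak a}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
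\title[Weyl polygons and Marcus's problem]{Weyl Polygons for Orbits of Normal Elements and a Negative Answer to Marcus's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A$ and $B$ be normal $n\times n$ matrices with eigenvalues $a_i$ and $b_i$. A problem going back to Marcus (1973) asks whether the $m$th elementary symmetric function of the eigenvalues of $A+B$ lies in the convex hull of the values obtained from the sums $a_i+b_{\sigma(i)}$, $\sigma\in S_n$. The answer is positive for $m\le3$, and the case $m=n$ is the Marcus--de Oliveira determinantal conjecture. We prove that, for all sufficiently large $n$, the answer is negative for every $m$ with $4\le m\le n-1$. The case $m=n$ is not decided here. In the positive direction, we extend the inclusion in Kostant's convexity theorem to commuting pairs in every real semisimple Lie algebra, including the types for which Birkhoff's theorem fails. It follows that the analogue of Marcus's problem for isotropy representations has a positive answer for all invariant polynomials of degree at most three, and this degree is sharp.
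\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $\gfr=\kfr\oplus\pfr$ be a Cartan decomposition of a real semisimple
Lie algebra, and let $K$ be the connected subgroup of
$\operatorname{Int}(\gfr)$ with Lie algebra $\ad\kfr$. Choose a maximal
abelian subspace $\afr\subset\pfr$, with Weyl group $W$ and orthogonal
projection $\pi:\pfr\to\afr$. We write $\langle\cdot,\cdot\rangle$ for
the Killing form, and we extend this form, the map $\pi$, and the action
of $K$ complex linearly to $\pfr_\C$. The numerical range of a pair
$A,C\in\pfr_\C$ is
\[
 W_C(A)=\{\langle A,kC\rangle:k\in K\}\subset\C .
\]
Completing work of Li and Tam~\cite{LiTam}, Luan and Tam~\cite{LuanTam}
proved that $W_C(A)$ is convex if $C$ is real and $\gfr$ has no ideal
isomorphic to $\mathfrak{sl}_2(\R)$. Convexity is lost when both $A$ and
$C$ are complex, and one then wants to know the convex hull.

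An element $C=C_1+iC_2$ with $C_1,C_2\in\pfr$ is \emph{normal} if
$[C_1,C_2]=0$, or equivalently if $K\cdot C$ meets $\afr_\C$. For normal
elements there is a natural candidate for the convex hull, and it makes
sense for every $K$-invariant complex polynomial $p$ on $\pfr_\C$. We say
that $p$ has the \emph{Weyl polygon property} if
\begin{equation}\label{eq:polygon}
 p(A+kC)\in\conv\{p(A+wC):w\in W\}
 \qquad(A,C\in\afr_\C,\ k\in K).
\end{equation}
For $p(X)=\langle X,X\rangle$, this says that $\conv W_C(A)$ is the
polygon spanned by the points $\langle A,wC\rangle$.

The classical instance of \eqref{eq:polygon} concerns matrices. Let $e_m$
be the $m$th elementary symmetric polynomial, and let $E_m(X)$ be its
value on the eigenvalues of $X$. Given normal $n\times n$ matrices $A,B$
with eigenvalues $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$, one asks whether
\begin{equation}\label{eq:marcus}
 E_m(A+B)\in
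 \conv\{e_m(a_1+b_{\sigma(1)},\ldots,a_n+b_{\sigma(n)}):\sigma\in S_n\}.
\end{equation}
This problem goes back to Marcus~\cite{Marcus} and was studied for general
$m$ by Merikoski and Virtanen~\cite{MV1992}. The case $m=n$, posed also
by de Oliveira~\cite{Oliveira}, is the Marcus--de Oliveira determinantal
conjecture. The cases $m\le3$ follow from Birkhoff's theorem on doubly
stochastic matrices. For large $n$, our first theorem decides every other
case.

\begin{mainthm}\label{thm:marcus}
There is an integer $n_0$ such that \eqref{eq:marcus} fails for every
$n\ge n_0$ and every $m$ with $4\le m\le n-1$. More precisely, for each
such pair $(m,n)$ there are $a,b\in\C^n$ and $U\in\SO(n)$ such that
$A=\diag(a)$ and $B=U\diag(b)U^{\top}$ do not satisfy \eqref{eq:marcus}.
\end{mainthm}

For Hermitian matrices, \eqref{eq:marcus} is true. Fiedler~\cite{Fiedler}
proved it for the determinant, and Drury~\cite{DrurySym} showed that one
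convex combination then serves for all $m$ at once. For normal matrices,
Merikoski and Virtanen~\cite{MV1989} raised a question about the minors of
unitary matrices whose positive answer would have implied
\eqref{eq:marcus}. Drury~\cite{DruryMV} answered that question
negatively. This is the closest earlier work, and the signed weights of
Section~\ref{sec:weights} are an instance of the phenomenon he found. It
does not by itself contradict \eqref{eq:marcus}, which tests the minors
only against a very special family of functionals. We know of no earlier
counterexample to \eqref{eq:marcus} for any $m$.

Theorem~\ref{thm:marcus} has two limitations: it does not cover $m=n$,
and we do not compute $n_0$.

Our second theorem is positive. Kostant's convexity
theorem~\cite[Theorem~8.2]{Kostant} states that
$\pi(K\cdot C)=\conv(W\cdot C)$ for $C\in\afr$. The inclusion survives
complexification.

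\begin{mainthm}\label{thm:kostant}
For every real semisimple Lie algebra $\gfr$ and every $C\in\afr_\C$,
\[
 \pi(K\cdot C)\subseteq\conv(W\cdot C).
\]
In particular, $\conv W_C(A)=\conv\{\langle A,wC\rangle:w\in W\}$ for all
$A,C\in\afr_\C$.
\end{mainthm}

The content of Theorem~\ref{thm:kostant} is that the real and imaginary
parts of $\pi(kC)$ are given by the \emph{same} convex combination. In
type $A$, this follows from Birkhoff's theorem, as in the proof of the
Hoffman--Wielandt inequality~\cite{HW}. The analogue of Birkhoff's theorem
is false for the Weyl groups of types $D_r$ ($r\ge4$), $E_6$, $E_7$,
$E_8$, and $F_4$ (see \cite{MOSZ,Dutour}), and we use a different argument
that covers all types together.

\begin{maincor}\label{cor:degree}
For every real semisimple Lie algebra, every $K$-invariant complex
polynomial on $\pfr_\C$ of degree at most three has the Weyl polygon
property. For $\gfr=\mathfrak{sl}_4(\R)$, there is an invariant polynomial
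of degree four that does not have it.
\end{maincor}

The idea behind Theorem~\ref{thm:marcus} is that the determinantal
conjecture is only barely satisfied by a certain $4\times4$ example, and
that $E_m$ can be made into a small perturbation of the determinant. In
Section~\ref{sec:weights}, we introduce a curve in $\SO(4)$ and a
criterion for it to leave a permutation polygon. In
Section~\ref{sec:points}, we construct the example, for which nine
permutations lie on one side of the polygon. In Section~\ref{sec:marcus},
we perturb it and prove Theorem~\ref{thm:marcus}.
Section~\ref{sec:kostant} contains the proofs of Theorem~\ref{thm:kostant}
and Corollary~\ref{cor:degree}, and Section~\ref{sec:extensions} gives
applications and remarks on the determinant.

\section{Signed weights on the symmetric group}\label{sec:weights}

Think of $1,2,3,4$ as consecutive vertices of a square, with
\emph{sides} $12,23,34,14$ and \emph{diagonals} $13,24$. We use the
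following subsets of $S_4$:
\begin{gather*}
 \mathcal T^+=\{(123),(134),(142),(243)\},\qquad
 \mathcal T^-=\{\sigma^{-1}:\sigma\in\mathcal T^+\},\\
 \mathcal E=\{(12)(34),(14)(23),(1234),(1432)\},\qquad
 \mathcal F=\{\id,(12),(23),(34),(14)\}\cup\mathcal T^+ .
\end{gather*}
For a function $h:S_4\to\C$, put
\begin{equation}\label{eq:Lambda}
 \Lambda(h)=\sum_{\sigma\in\mathcal E}h(\sigma)+\sum_{k<l}h((kl))
 -\sum_{\sigma\in\mathcal T^+\cup\mathcal T^-}h(\sigma)-2h(\id).
\end{equation}
Then $\Lambda$ annihilates constants. Counting the permutations in
\eqref{eq:Lambda} that send $i$ to $j$, we also find that
\begin{equation}\label{eq:linear}
 \Lambda\Bigl(\sigma\mapsto\sum_{i=1}^4a_ib_{\sigma(i)}\Bigr)
 =-(a_1-a_2+a_3-a_4)(b_1-b_2+b_3-b_4).
\end{equation}

For $\tau\in\R$, consider the matrix
\[
 U_\tau=\frac1{1+\tau^2}
 \begin{pmatrix}
 1&-\tau&-\tau^2&-\tau\\
 \tau&1&-\tau&\tau^2\\
 \tau^2&\tau&1&-\tau\\
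 \tau&-\tau^2&\tau&1
 \end{pmatrix}.
\]
It represents left multiplication by a unit quaternion, so
$U_\tau\in\SO(4)$. Set
$\omega_\tau(\sigma)=\operatorname{sgn}(\sigma)\prod_i(U_\tau)_{i\sigma(i)}$.
These weights have sum $\det U_\tau=1$.

\begin{lemma}\label{lem:weights}
For all $a,b\in\C^4$ and all $j$,
\begin{equation}\label{eq:expansion}
 E_j\bigl(\diag(a)+U_\tau\diag(b)U_\tau^{\top}\bigr)
 =\sum_{\sigma\in S_4}\omega_\tau(\sigma)\,
 e_j(a_1+b_{\sigma(1)},\ldots,a_4+b_{\sigma(4)}).
\end{equation}
If $h:S_4\to\R$ takes a constant value $s$ on $\mathcal F$, then
\begin{equation}\label{eq:quartic}
 \sum_{\sigma\in S_4}\omega_\tau(\sigma)h(\sigma)
 =s+\Lambda(h)\tau^4+O(\tau^6)\qquad(\tau\to0).
\end{equation}
\end{lemma}
\begin{proof}
Multiplying $\lambda I+\diag(a)+U_\tau\diag(b)U_\tau^{\top}$ on the right
by $U_\tau$ gives the matrix with entries $(\lambda+a_i+b_j)(U_\tau)_{ij}$.
Expanding its determinant and comparing powers of $\lambda$, we obtain
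\eqref{eq:expansion}.

The number $(1+\tau^2)^4\omega_\tau(\sigma)$ equals $1$ for the identity
and $\tau^2$ for the four transpositions of sides. It equals $\tau^4$ on
$\{(13),(24)\}\cup\mathcal E\cup\mathcal T^+$ and $-\tau^4$ on
$\mathcal T^-$. It equals $\tau^6$ for the remaining four $4$-cycles and
$\tau^8$ for $(13)(24)$. After subtracting $s$ from $h$, we may assume
that $h$ vanishes on $\mathcal F$. The coefficient of $\tau^4$ is then
\eqref{eq:Lambda}.
\end{proof}

Thus, if $h$ attains its maximum at all nine points of $\mathcal F$ and
$\Lambda(h)>0$, then the signed average \eqref{eq:quartic} exceeds
$\max h$ for small $\tau\ne0$.

\section{A configuration of eight points}\label{sec:points}

In this section we work with differences instead of sums. For $a,b\in\C^4$
with $a_i\ne b_i$ for all $i$, define
\[
 z_\sigma=z_\sigma(a,b)=\prod_{i}\frac{a_i-b_{\sigma(i)}}{a_i-b_i}.
\]
We abbreviate $z_{(kl)}$ to $z_{kl}$, and likewise for longer cycles. The
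number $z_\sigma$ is the product of the numbers attached to the cycles of
$\sigma$. It is unchanged when one M\"obius transformation is applied to
all eight points. Since the matrix $(a_i-b_j)$ has rank at most two, its
principal minors of order three vanish, and we have
\begin{equation}\label{eq:triples}
 z_{jkl}+z_{lkj}=z_{jk}+z_{kl}+z_{jl}-1,\qquad
 z_{jkl}\,z_{lkj}=z_{jk}z_{kl}z_{jl}.
\end{equation}
The second identity is immediate from the definition, as is
$z_{ijkl}\,z_{ik}=z_{ijk}\,z_{ikl}$.

Equip $\mathfrak{sl}_2(\C)$ with the nondegenerate bilinear form
$(R,R')=\frac12\tr RR'$, and put
\[
 P_k=\frac1{a_k-b_k}\begin{pmatrix}a_k\\1\end{pmatrix}
 \begin{pmatrix}1&-b_k\end{pmatrix},\qquad R_k=2P_k-I .
\]
Here $P_k$ is the idempotent whose image and kernel are the points $a_k$
and $b_k$ of the projective line. The map $(a_k,b_k)\mapsto R_k$ is a
biholomorphism onto an open subset of the quadric $(R,R)=1$. Direct
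multiplication gives
\begin{equation}\label{eq:gram}
 z_{kl}=\tr P_kP_l=\tfrac12\bigl(1+(R_k,R_l)\bigr),\qquad
 z_{jkl}=\tr P_lP_kP_j .
\end{equation}

Let $\xi=(1+i\sqrt7)/4$. Then $2\xi^2=\xi-1$, and hence
$2\xi^3+\xi^2+1=0$. Let $\mu:\C\to\R$ be the real linear functional with
$\mu(1)=1$ and $\mu(\xi)=3$. The recursion $2\xi^{j+2}=\xi^{j+1}-\xi^j$
yields
\begin{equation}\label{eq:table}
 \begin{array}{c|ccccccccc}
 j&0&1&2&3&4&5&6&7&8\\\hline
 \mu(\xi^j)&1&3&1&-1&-1&0&1/2&1/4&-1/8
 \end{array}
\end{equation}
Finally, define
\[
 \Theta(a,b)=\frac{(a_1-b_1)^2(a_1-a_2+a_3-a_4)(b_1-b_2+b_3-b_4)}
 {\prod_{i=1}^4(a_i-b_i)} .
\]

\begin{lemma}\label{lem:base}
There is a point $c_0=(a,b)\in\C^8$ at which $R_1,\ldots,R_4$ span
$\mathfrak{sl}_2(\C)$ and have sum zero, $\mu(\Theta(c_0))>0$, and
\begin{equation}\label{eq:values}
 z_{kl}=-\xi^3\ \text{ for sides},\qquad
 z_{kl}=-\xi^2\ \text{ for diagonals},\qquad
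 z_\sigma=\mp\xi^4\ \text{ for }\sigma\in\mathcal T^\pm .
\end{equation}
\end{lemma}
\begin{proof}
Consider the symmetric circulant matrix with first row
\[
 (1,\ -2\xi^3-1,\ -2\xi^2-1,\ -2\xi^3-1).
\]
It annihilates $(1,1,1,1)^{\top}$, and its other eigenvalues are
$-4\xi^3$, $-4\xi^3$, and $-4\xi^2$. It has rank three, so it is the Gram
matrix of four vectors $R_k$ that span $\mathfrak{sl}_2(\C)$, and these
vectors have sum zero. After a simultaneous conjugation, none of their
eigenlines is the point at infinity, so they come from some
$(a,b)\in\C^8$. By \eqref{eq:gram}, the $z_{kl}$ have the stated values.

For distinct $j,k,l$, we have
$(R_j,R_k)+(R_k,R_l)+(R_j,R_l)=-1$, so \eqref{eq:gram} gives
$z_{jkl}=\frac18\tr R_lR_kR_j$. This trace is an alternating trilinear
form on $\mathfrak{sl}_2(\C)$. Since $\sum R_k=0$, it follows that
$z_\sigma$ takes one value $w$ on $\mathcal T^+$ and the value $-w$ on
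$\mathcal T^-$. By \eqref{eq:triples}, $w^2=\xi^8$. Replacing every $R_k$
by $-R_k$ if necessary, we get $w=-\xi^4$.

It remains to arrange the sign of $\mu(\Theta)$. The eight points are
distinct, because $z_{kl}\notin\{0,1\}$ for $k\ne l$. For $\zeta$ different
from all of them, apply the transformation $x\mapsto1/(x-\zeta)$. This
conjugates the $R_k$ simultaneously, and it replaces $\Theta$ by a nonzero
constant times
\[
 \frac{\prod_{i=2}^4(a_i-\zeta)(b_i-\zeta)}{(a_1-\zeta)(b_1-\zeta)}
 \Bigl(\sum_{i=1}^4\frac{(-1)^i}{a_i-\zeta}\Bigr)
 \Bigl(\sum_{j=1}^4\frac{(-1)^j}{b_j-\zeta}\Bigr).
\]
The first two factors have simple poles at $\zeta=a_1$. The third is the
logarithmic derivative of the rational function
$(b_1-\zeta)(b_3-\zeta)/((b_2-\zeta)(b_4-\zeta))$ of degree two, so it has
at most a simple zero there. The product therefore has a pole at $a_1$,
and near that pole it takes every sufficiently large complex value. Hence
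$\mu(\Theta)>0$ for a suitable $\zeta$.
\end{proof}

We fix such a point $c_0$. At $c_0$, the remaining values are
\begin{equation}\label{eq:values2}
 z_{(12)(34)}=z_{(14)(23)}=\xi^6,\qquad z_{1234}=z_{1432}=-\xi^6,\qquad
 z_{(13)(24)}=\xi^4,
\end{equation}
and $z_\sigma\in\{\pm\xi^5\}$ for the other four $4$-cycles. By
\eqref{eq:table},
\begin{equation}\label{eq:face}
 \mu(z_\sigma(c_0))=1\quad(\sigma\in\mathcal F),\qquad
 \mu(z_\sigma(c_0))\le\tfrac12\quad(\sigma\in S_4\setminus\mathcal F).
\end{equation}
The next lemma will allow us to keep these nine permutations tied under
perturbation.

\begin{lemma}\label{lem:submersion}
The map $\C^8\to\R^8$ given near $c_0$ by
$c\mapsto(\mu(z_\sigma(c)))_{\sigma\in\mathcal F\setminus\{\id\}}$ has
surjective differential at $c_0$.
\end{lemma}
\begin{proof}
Since the $R_k$ span $\mathfrak{sl}_2(\C)$ and their only linear relation
is $\sum R_k=0$, the matrices $\bigl((\dot R_k,R_l)+(R_k,\dot R_l)\bigr)$,
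with $\dot R_k\in\mathfrak{sl}_2(\C)$ arbitrary, are exactly the symmetric
matrices whose entries have sum zero. Such a matrix has zero diagonal
exactly when each $\dot R_k$ is tangent to the quadric. By
\eqref{eq:gram}, the only complex linear relation among the six
differentials $dz_{kl}$ at $c_0$ is therefore $\sum_{k<l}dz_{kl}=0$, up to
a factor.

For a vertex $k$ of the square with neighbours $j$ and $l$, let $w_k$ be
the function $z_\sigma$ for the element $\sigma\in\mathcal T^+$ that moves
$j,k,l$. By \eqref{eq:triples},
\[
 w_k^2-(z_{jk}+z_{kl}+z_{jl}-1)w_k+z_{jk}z_{kl}z_{jl}=0 .
\]
Differentiating at $c_0$ and using \eqref{eq:values}, we get
\[
 dw_k=\kappa_1(dz_{jk}+dz_{kl})+\kappa_2\,dz_{jl},\qquad
 \kappa_1=\tfrac12(1+\xi),\quad\kappa_2=\tfrac12(1+\xi^2).
\]
Note that $\im\kappa_1=2\im\kappa_2\ne0$.

Suppose that real numbers $\lambda_{kl}$, indexed by the sides, and
$\lambda_k$ satisfy
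$\mu\circ(\sum\lambda_{kl}\,dz_{kl}+\sum\lambda_k\,dw_k)=0$. The expression
in parentheses is complex linear, so it vanishes. Hence there is
$\rho\in\C$ such that
\[
 \lambda_{kl}+\kappa_1(\lambda_k+\lambda_l)=\rho\quad\text{for every side }kl,
 \qquad
 \kappa_2(\lambda_1+\lambda_3)=\kappa_2(\lambda_2+\lambda_4)=\rho .
\]
Taking imaginary parts, we see that $\lambda_k+\lambda_l$ is the same for
all four sides. Thus $\lambda_1=\lambda_3$ and $\lambda_2=\lambda_4$, and
the last equations show that all $\lambda_k$ equal one number $\lambda$.
Now $2\lambda\im\kappa_1=\im\rho=2\lambda\im\kappa_2$ forces $\lambda=0$.
Then $\rho=0$, and every $\lambda_{kl}$ is zero.
\end{proof}

\begin{lemma}\label{lem:double}
The holomorphic function $c\mapsto\Lambda(\sigma\mapsto z_\sigma(c))$
vanishes at $c_0$, and so does its differential.
\end{lemma}
\begin{proof}
Write $M_{ij}=a_i-b_j$ and $R=\sum_kR_k$. By \eqref{eq:triples}, the sum of
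$z_\sigma$ over all $3$-cycles is $2\sum_{k<l}z_{kl}-4$. By
\eqref{eq:gram}, $(R,R)=4\sum_{k<l}z_{kl}-8$. Since $\mathcal E$ consists
of the permutations that interchange $\{1,3\}$ and $\{2,4\}$, we obtain
\[
 \Lambda(z)=
 \frac{(M_{12}M_{34}+M_{14}M_{32})(M_{21}M_{43}+M_{23}M_{41})}
 {M_{11}M_{22}M_{33}M_{44}}-\frac14(R,R).
\]
At $c_0$ we have $R=0$. Moreover, \eqref{eq:values2} gives
\[
 \frac{M_{14}M_{32}}{M_{12}M_{34}}=\frac{z_{1432}}{z_{(12)(34)}}=-1,\qquad
 \frac{M_{23}M_{41}}{M_{21}M_{43}}=\frac{z_{1234}}{z_{(12)(34)}}=-1,
\]
so both factors in the numerator vanish. Each of the two terms therefore
vanishes to second order.
\end{proof}

To pass to larger matrices, we repeat the first pair of points. For
$n\ge4$, extend $c=(a,b)$ by setting
\begin{equation}\label{eq:repeat}
 a_i=a_1,\qquad b_i=b_1\qquad(5\le i\le n).
\end{equation}
For $\sigma\in S_n$, define $z_\sigma$ by the same product as before, and
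put
\[
 u_\sigma(c)=\Bigl(\frac{a_i-b_{\sigma(i)}}{a_1-b_1}-1\Bigr)_{1\le i\le n}.
\]
Call two permutations, possibly of different degrees, \emph{equivalent} if
their lists $u_\sigma$ agree as functions of $c$, up to order and up to
entries that are identically zero. Equivalent permutations have the same
functions $z_\sigma$ and $e_j(u_\sigma)$.

\begin{lemma}\label{lem:repeat}
Every $\sigma\in S_n$ is equivalent to an element of $S_6$. If $\sigma$ is
not equivalent to an element of $\mathcal F$, then
$\mu(z_\sigma(c_0))\le\frac12$.
\end{lemma}
\begin{proof}
In the directed graph with arrows $i\to\sigma(i)$, identify all vertices
$i\ge5$ with the vertex $1$. The resulting graph decomposes into simple
cycles, any two of which can meet only at $1$. Loops at $1$ contribute zero
entries to $u_\sigma$. The other cycles through $1$ use disjoint nonempty
subsets of $\{2,3,4\}$, so there are at most three of them. They can be
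realized with the three indices $1,5,6$, which proves the first assertion.

If there is at most one such cycle, then $\sigma$ is equivalent to an
element of $S_4$, and \eqref{eq:face} applies. Otherwise the cycles other
than loops are two transpositions, three transpositions, or a transposition
and a $3$-cycle, all passing through $1$. By \eqref{eq:values}, the product
$z_\sigma(c_0)$ of their values lies in $\{\xi^5,\xi^6\}$, in
$\{-\xi^8\}$, or in $\{\pm\xi^6,\pm\xi^7\}$, respectively. The bound
follows from \eqref{eq:table}.
\end{proof}

\section{Counterexamples for elementary symmetric functions}\label{sec:marcus}

The identity $\det(I+Y)=\sum_jE_j(Y)$ suggests deforming the determinant by
changing the coefficients of this sum. For $c=(a,b)\in\C^8$, put
\[
 Y_\tau(c)=\frac{\diag(a)-U_\tau\diag(b)U_\tau^{\top}}{a_1-b_1}-I_4 .
\]

\begin{proposition}\label{prop:perturb}
There is $\varepsilon>0$ with the following property. Suppose that
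$0<\delta<\varepsilon$ and that $\theta_0,\ldots,\theta_6\in\R$ satisfy
\begin{equation}\label{eq:theta}
 \Bigl|\theta_j-1+\binom j2\delta\Bigr|\le\varepsilon\delta
 \qquad(0\le j\le6).
\end{equation}
Then there are $c\in\C^8$, $\tau\in\R$, and $\gamma\in\C\setminus\{0\}$
such that
\[
 \re\Bigl(\gamma\sum_{j=0}^4\theta_jE_j(Y_\tau(c))\Bigr)
 >\re\Bigl(\gamma\sum_{j=0}^6\theta_je_j(u_\sigma(c))\Bigr)
\]
for every $n\ge4$ and every $\sigma\in S_n$.
\end{proposition}
\begin{proof}
For $c$ near $c_0$ and $\theta\in\R^7$, define
\[
 D(c)=\prod_{i=1}^4\frac{a_i-b_i}{a_1-b_1},\qquad
 h_{c,\theta}(\sigma)
 =\mu\Bigl(\frac1{D(c)}\sum_{j=0}^6\theta_je_j(u_\sigma(c))\Bigr).
\]
For $\mathbf1=(1,\ldots,1)$, we have
$h_{c,\mathbf1}(\sigma)=\mu(z_\sigma(c))$. By \eqref{eq:face},
Lemma~\ref{lem:submersion}, and the implicit function theorem, there is a
smooth map $\theta\mapsto c(\theta)$, defined near $\mathbf1$, such that
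$c(\mathbf1)=c_0$ and $h_\theta=h_{c(\theta),\theta}$ is constant on
$\mathcal F$. Its value $s(\theta)$ there tends to $1$ as
$\theta\to\mathbf1$. By Lemma~\ref{lem:repeat}, there are only finitely
many equivalence classes of permutations, and continuity gives
\begin{equation}\label{eq:upper}
 h_\theta(\sigma)\le s(\theta)\qquad(n\ge4,\ \sigma\in S_n)
\end{equation}
for all $\theta$ sufficiently close to $\mathbf1$.

Let $G(\theta)=\Lambda(h_\theta|_{S_4})$. By Lemma~\ref{lem:double},
$G(\mathbf1)=0$, and the variation of $c(\theta)$ does not contribute to
$dG$ at $\mathbf1$. Hence the derivative of $G$ at $\mathbf1$ in the
direction $v=\bigl(-\binom j2\bigr)_{j}$ is
\[
 dG(v)=-\mu\Bigl(\frac1{D(c_0)}\,
 \Lambda\Bigl(\sum_j\binom j2e_j(u_\sigma(c_0))\Bigr)\Bigr).
\]
For $\sigma\in S_4$, let $y_\sigma=\bigl((a_i-b_{\sigma(i)})/(a_1-b_1)\bigr)_{i=1}^4$
at $c_0$. Differentiating the identity
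\[
 \sum_jt^je_j(u_\sigma)=\sum_{j=0}^4(1-t)^{4-j}t^je_j(y_\sigma)
\]
twice at $t=1$, we get
\[
 \sum_j\binom j2e_j(u_\sigma)=6e_4(y_\sigma)-3e_3(y_\sigma)+e_2(y_\sigma).
\]
By Lemma~\ref{lem:double}, the polynomial
$\Lambda\bigl(\prod_i(\lambda+a_i-b_{\sigma(i)})\bigr)$ has a double zero at
$\lambda=0$. Thus $\Lambda$ annihilates $e_4(y_\sigma)$ and
$e_3(y_\sigma)$. Furthermore, $e_2(y_\sigma)$ differs from
$(a_1-b_1)^{-2}\sum_ia_ib_{\sigma(i)}$ by a constant independent of
$\sigma$. Now \eqref{eq:linear} and Lemma~\ref{lem:base} give
\[
 dG(v)=\mu(\Theta(c_0))>0 .
\]

Under \eqref{eq:theta}, we therefore have
$G(\theta)=\delta\mu(\Theta(c_0))+O(\varepsilon\delta)$, which is positive
if $\varepsilon$ is small enough. Fix such a $\theta$ and put
$c=c(\theta)$. By Lemma~\ref{lem:weights},
\[
 \mu\Bigl(\frac1{D(c)}\sum_{j=0}^4\theta_jE_j(Y_\tau(c))\Bigr)
 =s(\theta)+G(\theta)\tau^4+O(\tau^6)>s(\theta)
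\]
for small $\tau\ne0$. Together with \eqref{eq:upper}, this proves the
proposition, with $\gamma$ defined by $\mu(z/D(c))=\re(\gamma z)$.
\end{proof}

We first treat large $m$, uniformly in $n$.

\begin{proposition}\label{prop:large}
There is $m_0$ such that the conclusion of Theorem~\ref{thm:marcus} holds
whenever $m_0\le m<n$.
\end{proposition}
\begin{proof}
Let $6\le m<n$. For any $n\times n$ matrix $Y$,
\begin{equation}\label{eq:extraction}
 E_m\Bigl(I+\frac nmY\Bigr)
 =\sum_{j=0}^m\binom{n-j}{m-j}\Bigl(\frac nm\Bigr)^jE_j(Y)
 =\binom nm\sum_{j=0}^m\theta_jE_j(Y),
\end{equation}
where, with $\delta=1/m-1/n$,
\[
 \theta_j=\prod_{i=0}^{j-1}\frac{1-i/m}{1-i/n}
 =\prod_{i=0}^{j-1}\Bigl(1-\frac{i\delta}{1-i/n}\Bigr).
\]
We have $0<\delta<1/m$, and $\theta_j=1-\binom j2\delta+O(\delta/m)$ for
$j\le6$, with an absolute implied constant. Hence
Proposition~\ref{prop:perturb} applies once $m$ is at least some absolute
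constant $m_0$.

Take the resulting $c=(a,b)$ and $\tau$, extend $a,b$ by
\eqref{eq:repeat}, and set
\[
 U=U_\tau\oplus I_{n-4},\qquad
 A=I+\frac nm\,\frac{\diag(a)-a_1I}{a_1-b_1},\qquad
 B=-\frac nm\,U\,\frac{\diag(b)-b_1I}{a_1-b_1}\,U^{\top}.
\]
Then $A+B=I+\frac nm(Y_\tau(c)\oplus0)$. The sums of the eigenvalues of $A$
and $B$, matched by $\sigma$, are the diagonal entries of
$I+\frac nm\diag(u_\sigma(c))$, and $e_j(u_\sigma)=0$ for $j>6$ by
Lemma~\ref{lem:repeat}. By \eqref{eq:extraction} and
Proposition~\ref{prop:perturb}, the functional $z\mapsto\re(\gamma z)$
strictly separates $E_m(A+B)$ from the polygon in \eqref{eq:marcus}.
\end{proof}

For fixed $m$ we use a different embedding. Let $A$ be diagonal and let
$B=U\diag(b)U^{\top}$ with $U$ special orthogonal. We say that a linear
combination $P$ of the functions $E_j$ \emph{separates} $(A,B)$ if
\[
 \re P(A+B)>\max_\sigma\re P(A+B_\sigma),\qquad
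 B_\sigma=\diag(b_{\sigma(1)},b_{\sigma(2)},\ldots).
\]
Apply Proposition~\ref{prop:perturb} with $n=4$, a small $\delta$, and
$\theta_j=1-\binom j2\delta$. It yields such $4\times4$ matrices $A_0,B_0$,
with $A_0+B_0=Y_\tau(c)$, for which
\begin{equation}\label{eq:seed}
 P_0=\sum_{j=0}^4\ell_jE_j\ \text{ separates }(A_0,B_0),
 \qquad\ell_j\in\C,\quad\ell_4\ne0 .
\end{equation}

\begin{proposition}\label{prop:fixed}
For each fixed $m\ge4$, the conclusion of Theorem~\ref{thm:marcus} holds
for all sufficiently large $n$.
\end{proposition}
\begin{proof}
\emph{Step 1: adjoining zero eigenvalues.}
For $L\in\C$, let $A_1=A_0\oplus LI_4$ and $B_1=B_0\oplus LI_4$. On
$8\times8$ matrices define
\[
 P_1(X)=\sum_{j=0}^4\ell_j\,[t^j]\frac{\det(I+tX)}{(1+2Lt)^4},
\]
where $[t^j]$ denotes a Taylor coefficient. This is a linear combination of
$E_0,\ldots,E_4$, and $P_1(X_0\oplus2LI_4)=P_0(X_0)$. Hence the required
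strict inequality holds against the permutations that preserve the two
blocks.

Suppose that $\sigma\in S_8$ sends exactly $r\ge1$ indices of the first
block into the second. As $L\to\infty$, the matrix $A_1+(B_1)_\sigma$ has
$4-r$ bounded diagonal entries, $2r$ entries $L+O(1)$, and $4-r$ entries
equal to $2L$. Since
\[
 [t^4]\frac{(1+t)^{2r}}{(1+2t)^r}
 =[t^4]\Bigl(1+\frac{t^2}{1+2t}\Bigr)^r=4r+\binom r2,
\]
the value of $P_1$ on this matrix is
$\ell_4L^4\bigl(4r+\binom r2\bigr)+O(|L|^3)$. If $\ell_4L^4$ is real,
negative, and sufficiently large in modulus, it follows that $P_1$
separates $(A_1,B_1)$. Fix such an $L$. Then $P_2(X)=P_1(X+2LI)$, again a
combination of $E_0,\ldots,E_4$, separates
\[
 A_2=(A_0-LI_4)\oplus0_4,\qquad B_2=(B_0-LI_4)\oplus0_4 .
\]

\emph{Step 2: realizing $P_2$ by $E_m$.}
Write $P_2=\sum_{j=0}^m\ell_j'E_j$, where $E_j=0$ for $j>8$. Separation is
an open condition, so we may assume that $\gamma=\ell_m'\ne0$. With
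$g(t)=\gamma^{-1}\sum_j\ell_j'\,t^{m-j}$, we have $g(0)=1$ and
\[
 P_2(X)=\gamma\,[t^m]\,g(t)\det(I+tX).
\]
Let $N=\lfloor(n-8)/m\rfloor$, and let $g_N$ be the Taylor polynomial of
order $m$ of $g^{1/N}$. Its nonconstant coefficients are $O(1/N)$, so
$g_N$ is a product of $m$ factors $1+dt$ with $d\to0$ as $N\to\infty$.
Repeating these factors $N$ times and padding with zeros, we obtain
$d_1,\ldots,d_{n-8}\in\C$ such that
\[
 \prod_k(1+d_kt)\equiv g(t)\pmod{t^{m+1}},\qquad
 \max_k|d_k|\to0\quad(n\to\infty).
\]
Put $A=A_2\oplus0_{n-8}$ and $B=B_2\oplus\diag(d_1,\ldots,d_{n-8})$. Then
$\gamma E_m(A+B)=P_2(A_2+B_2)$.

Denote the eigenvalues of $A$ and $B$, in block order, by $\alpha_i$ and
$\beta_i$. Since $\alpha_i=0$ for $i>4$, every $\sigma\in S_n$ satisfies
\begin{equation}\label{eq:tiny}
 \gamma E_m(A+B_\sigma)=\gamma\,[t^m]\,g(t)\det(I+tB_2)
 \prod_{i=1}^4\frac{1+(\alpha_i+\beta_{\sigma(i)})t}{1+\beta_{\sigma(i)}t}.
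\end{equation}
In the last product, replace each index $\sigma(i)>8$ by an unused index
from $\{5,6,7,8\}$, for which the eigenvalue of $B$ is zero. There are
enough such indices. This changes the right-hand side of \eqref{eq:tiny} by
$o(1)$ as $n\to\infty$, uniformly in $\sigma$, and turns it into
$P_2(A_2+(B_2)_{\sigma'})$ for some $\sigma'\in S_8$. Hence $\gamma E_m$
separates $(A,B)$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marcus}]
Proposition~\ref{prop:large} covers $m_0\le m\le n-1$. Choose $n_0$ so
large that Proposition~\ref{prop:fixed} applies, for every $n\ge n_0$, to
each of the finitely many $m$ with $4\le m<m_0$.
\end{proof}

\section{Kostant convexity for commuting pairs}\label{sec:kostant}

We return to the notation of Section~\ref{sec:introduction}. The proof of
Theorem~\ref{thm:kostant} rests on a direction in which the second
variation vanishes.

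\begin{lemma}\label{lem:null}
Let $A_1,A_2,B_1,B_2\in\pfr$ satisfy
\begin{equation}\label{eq:critical}
 [A_1,A_2]=[B_1,B_2]=0,\qquad[A_1,B_1]+[A_2,B_2]=0,
\end{equation}
and put $H=[A_1,B_2]\in\kfr$. Then
$\sum_{j=1}^2\langle A_j,[H,[H,B_j]]\rangle=0$.
\end{lemma}
\begin{proof}
By the invariance of the Killing form, the sum equals
$\langle Z,H\rangle$, where $Z=\sum_j[B_j,[A_j,H]]$. Let
$\partial=\ad A_1$, so that $H=\partial B_2$. By \eqref{eq:critical},
\[
 [A_1,H]=\partial^2B_2,\qquad[A_2,H]=\partial[A_2,B_2]=-\partial^2B_1 .
\]
Applying the derivation $\partial$ twice to $[B_1,B_2]=0$, we get
\[
 Z=[B_1,\partial^2B_2]+[\partial^2B_1,B_2]=-2[\partial B_1,H].
\]
This element is orthogonal to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kostant}]
Write $C=C_1+iC_2$ with $C_j\in\afr$. Every real linear functional on
$\afr_\C$ has the form
$X_1+iX_2\mapsto\langle A_1,X_1\rangle+\langle A_2,X_2\rangle$ with
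$A_j\in\afr$. It is therefore enough to prove that
\begin{equation}\label{eq:maxima}
 \max_{k\in K}\sum_{j=1}^2\langle A_j,kC_j\rangle
 =\max_{w\in W}\sum_{j=1}^2\langle A_j,wC_j\rangle .
\end{equation}
Both sides are continuous in the data, so we may assume that $A_1$ and
$C_2$ are regular in $\afr$. The function
\[
 h(s)=\max_{k\in K}
 \bigl(\langle A_1,kC_1\rangle+\langle A_2+sA_1,kC_2\rangle\bigr)
\]
is convex on $\R$, and hence has a second-order Taylor expansion at almost
every point. Using continuity again to replace $A_2$ by $A_2+sA_1$ for such
a point $s$, we may assume that
\begin{equation}\label{eq:taylor}
 h(s)=h(0)+h'(0)s+O(s^2)\qquad(s\to0).
\end{equation}

Let $k$ attain the maximum $h(0)$, and put $B_j=kC_j$. Vanishing of the
first variation means that $\sum_j[A_j,B_j]\in\kfr$ is orthogonal to
$\kfr$. Since the Killing form is negative definite on $\kfr$,
\eqref{eq:critical} holds. Let $H=[A_1,B_2]$. By Lemma~\ref{lem:null},
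\[
 \sum_j\langle A_j,e^{t\ad H}B_j\rangle=h(0)+O(|t|^3).
\]
On the other hand,
\[
 \langle A_1,e^{t\ad H}B_2\rangle=\langle A_1,B_2\rangle+\eta t+O(t^2),
 \qquad\eta=-\langle H,H\rangle\ge0 .
\]
Testing the maximum that defines $h(s)$ at $e^{t\ad H}k$, we obtain
\[
 h(s)\ge h(0)+s\langle A_1,B_2\rangle+\eta st-O(|t|^3+|s|t^2).
\]
The choice $t=0$ shows that $h'(0)=\langle A_1,B_2\rangle$. The choice
$t=s^{2/3}$ with $s>0$, together with \eqref{eq:taylor}, then gives
$\eta s^{5/3}\le O(s^2)$. Hence $\eta=0$, and so $H=0$.

Thus $kC_2$ commutes with the regular element $A_1$, and therefore lies in
$\afr$. Since $C_2$ is regular, the centralizer of $kC_2$ in $\pfr$ is
$k\afr$. It contains $\afr$, so $k\afr=\afr$. Consequently $k$ acts on
$\afr$ as an element of $W$, which proves \eqref{eq:maxima}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $p$ be invariant of degree at most three. Decompose
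$\pfr=\bigoplus_j\pfr_j$ according to the simple ideals of $\gfr$. No
$\pfr_j$ carries a nonzero invariant linear form, so every nonconstant
multihomogeneous component of $p$ involves only one summand. Both the set
of values $p(A+kC)$ and the polygon in \eqref{eq:polygon} are then
Minkowski sums over the simple ideals. Hence we may assume that $\gfr$ is
simple and noncompact.

An invariant polynomial is determined by its $W$-invariant restriction to
$\afr$. An irreducible Weyl group has only one quadratic invariant up to
scale, and it has a nonzero cubic invariant only in type $A_r$ with $r\ge2$
(see \cite[Section~3.7]{Humphreys}). In all other types, $p(A+kC)$ is an
affine function of $\langle A,kC\rangle$, and Theorem~\ref{thm:kostant}
applies.

In type $A_r$, put $T_k=\pi\circ k|_\afr$. Identify $\afr$ with the
hyperplane $\sum x_i=0$ in $\R^{r+1}$, and extend $T_k$ by letting it fix
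$(1,\ldots,1)$. By Kostant's theorem, the extension maps each standard
basis vector into the standard simplex. It is therefore doubly stochastic,
and Birkhoff's theorem gives $T_k\in\conv W$. If $p_3$ is the cubic part of
$p$, then
\[
 p_3(A+kC)=p_3(A)+p_3(C)+\langle\nabla p_3(A),kC\rangle
 +\langle A,k\nabla p_3(C)\rangle .
\]
The gradient of an invariant polynomial maps $\afr_\C$ into itself, because
$\afr$ is the normal space to the orbit at each of its regular points.
Hence $p(A+kC)$ is an affine function of $T_k$, and \eqref{eq:polygon}
follows.

For the last assertion, let $\pfr_\C$ be the space of traceless complex
symmetric $4\times4$ matrices, with $K$ acting by $\SO(4)$-conjugation. In
the notation of \eqref{eq:seed}, put
$p(X)=P_0\bigl(X+\frac14\tr(A_0+B_0)I\bigr)$. This polynomial has degree
four, and the traceless parts of $A_0$ and $B_0$ violate
\eqref{eq:polygon}.
\end{proof}

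\section{Applications, examples, and related results}\label{sec:extensions}

Give $\pfr_\C$ the norm defined by
$\|X_1+iX_2\|^2=\langle X_1,X_1\rangle+\langle X_2,X_2\rangle$. Then
Theorem~\ref{thm:kostant} yields a Hoffman--Wielandt theorem for every
isotropy representation.

\begin{corollary}\label{cor:hw}
For all $A,C\in\afr_\C$,
\[
 \min_{k\in K}\|A-kC\|=\min_{w\in W}\|A-wC\| .
\]
\end{corollary}
\begin{proof}
We have
$\|A-kC\|^2=\|A\|^2+\|C\|^2-2\sum_j\langle A_j,kC_j\rangle$, so the
assertion is \eqref{eq:maxima}.
\end{proof}

\begin{example}
Take $\gfr=\mathfrak{so}(n,n)$ with $n\ge2$. For $c\in\C^n$ and
$U,V\in\SO(n)$, Theorem~\ref{thm:kostant} says that the diagonal of
$U\diag(c)V^{\top}$ lies in the convex hull of the vectors
$(\pm c_{\sigma(1)},\ldots,\pm c_{\sigma(n)})$ with an even number of minus
signs. For real $c$, this is part of a theorem of Thompson~\cite{Thompson}.
\end{example}

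\begin{remark}
The equations \eqref{eq:critical} say that $A_1+\lambda B_2$ and
$A_2-\lambda B_1$ commute for every $\lambda$. They are the self-dual
Yang--Mills equations in split signature for constant fields, and $H$ is a
component of the curvature. Testing the second variation on fields built
from the curvature is in the spirit of Bourguignon and Lawson~\cite{BL}.
Lemma~\ref{lem:null} is special to pairs, and we do not know whether
Theorem~\ref{thm:kostant} extends to commuting triples in every type.
\end{remark}

\begin{remark}
Drury~\cite{DrurySym} proved that, for Hermitian matrices, the polynomial
$\det(\lambda I+A+B)$ is a convex combination of the polynomials
$\prod_i(\lambda+a_i+b_{\sigma(i)})$. By \eqref{eq:seed}, this fails for
normal matrices already when $n=4$.
\end{remark}

\begin{remark}
For $m=n$, the parameter $\delta=1/m-1/n$ in the proof of
Proposition~\ref{prop:large} vanishes, and no counterexample results.
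Indeed, at $c_0=(a,b)$, Lemma~\ref{lem:weights} and \eqref{eq:table} give
\[
 \mu\left(\frac{\det\bigl(\diag(a)-U_\tau\diag(b)U_\tau^{\top}\bigr)}
 {\prod_i(a_i-b_i)}\right)=1-\frac{4\tau^6+2\tau^8}{(1+\tau^2)^4}.
\]
The curve stays on the correct side of the supporting line $\mu=1$, but
only through the term of order six. For $m=n-1$, a change of order $n^{-2}$
in the coefficients $\theta_j$ is enough to produce a counterexample. A
proof of the determinantal conjecture must therefore use a property of
$E_n$ that $E_{n-1}$ does not share.
\end{remark}

We end with some further literature. Equality generally fails in
Theorem~\ref{thm:kostant}. For complex semisimple Lie algebras, Tam and
Cheung~\cite{TamCheung} showed that the projection of the orbit of a normal
element can be convex only if each simple component of that element is a
complex multiple of an element of $\pfr$. In the same setting, $W_C(A)$ is
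star-shaped for arbitrary $A$ and $C$, by a recent theorem of Luan and
Tam~\cite{LuanTamStar} that settled a conjecture of Tam. The determinantal
conjecture has been proved for $n\le3$, for a Hermitian matrix together
with a complex multiple of a Hermitian matrix~\cite{DruryEss}, and when all
eigenvalues of $A$ and $B$ are real except for three eigenvalues of
$B$~\cite{Shitov}. Further cases and references are listed by
Rodtes~\cite{Rodtes}.

\end{document}
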